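# A short proof that Zeeman's conjecture reduces to standard polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynnikov recently proved that if $P\times I^r$ is collapsible for every contractible standard polyhedron $P$, then the same holds for every contractible 2-polyhedron. His proof uses the Poincaré conjecture and an adaptation of Matveev's calculus of moves. We give a shorter, self-contained proof that uses neither.

## 1. Introduction

Polyhedra are compact, maps are PL, and $I=[0,1]$. A polyhedron $K$ is *$r$-collapsible* if $K\times I^r$ is collapsible. A 2-polyhedron is *standard* if it has a cell structure in which three sheets meet along each 1-cell and the link of each 0-cell is the complete graph $\mathcal K_4$.

Zeeman [Z] conjectured that contractible 2-polyhedra are 1-collapsible, and Cohen [C] proved that they are 6-collapsible. For standard spines of 3-manifolds, Zeeman's conjecture is equivalent to the Poincaré conjecture (Gillman and Rolfsen [GR]). For the other standard polyhedra it is equivalent to the stable Andrews–Curtis conjecture (Matveev [M1]). Dynnikov [D, Theorems 1.4 and 2.5] removed the restriction to standard polyhedra.

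**Theorem 1.** *Let $r\ge1$. If some contractible 2-polyhedron is not $r$-collapsible, then some contractible standard polyhedron is not $r$-collapsible.*

This follows at once from his more precise result.

**Theorem 2.** *For every contractible 2-polyhedron $K$ there is a wedge $P=P_1\vee\dots\vee P_m$ of standard polyhedra such that:*

1. *$K$ 3-deforms to $P$;*
2. *if $K$ embeds in a 3-manifold, then so does $P$;*
3. *for each $r\ge1$, if all the $P_i$ are $r$-collapsible, then so is $K$.*

Here a wedge is an iterated one-point union. The empty wedge is a point, which may be replaced by Bing's house.

**What is new.** We give a new proof of Theorem 2. The hardest part of [D], the only previous proof I know, is the removal of faces that are not discs. It invokes Perelman's theorem, and it reruns the arguments of [M1, §§3, 5] for non-standard polyhedra in order to follow a homotopy of an attaching curve.

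We do not follow a homotopy. We only *lengthen* the curve by finger moves until it is trivial in the 1-skeleton, and then cancel its backtracks (§§4–5). In addition, a band in a rectangle replaces the long coordinate computation of [D, Lemma 4.9], and one construction handles all loop edges of high degree.

**What is borrowed.** The two basic moves, the plan of the induction and the treatment of cubic links are Dynnikov's. The lune move, the U-move and the idea of obtaining U-moves from a twisted face are Matveev's [M1, M2]. Sliding the end of a lune through vertices is classical for spines [M2, A, DOR]. Everything needed about these moves is proved below.

Besides general position and regular neighbourhoods, we use three elementary facts about collapsing (see [H]).

* **(C1)** If $A\searrow A_0$ and $B_0\subset B$, then $A\times B\searrow (A_0\times B)\cup(A\times B_0)$.
* **(C2)** A collapsible polyhedron collapses to any of its points, and each of its triangulations has a simplicially collapsible subdivision.
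* **(C3)** A cone collapses to any subcone. The cone on a collapsible polyhedron collapses to its base.

## 2. Two moves

Let $\dim K\le2$, and let $\Theta_d$ be the suspension of $d$ points. A point of $K$ with link $\Theta_d$ has *degree* $d$. Every other point is a *vertex*. The points of degree 2 form the *faces*, and those of other degrees form open *edges* and *circles*. Vertices, edges, circles and faces are the *strata*. The *singular set* is the complement of the faces. A *node* of a graph is a point of valence other than 2.

Write $K\succeq K'$ if $K$ 3-deforms to $K'$ and, for each $r\ge1$, $K$ is $r$-collapsible whenever $K'$ is. This relation is transitive. It holds if $K\searrow K'$, and also if $K\times I$ collapses to a copy of $K'\times I$.

### Squeezing

In this subsection a point counts as an interval.

**Lemma 3.** *Let $X'\subset X\subset Y\times\mathbb R$ be polyhedra whose fibres over $Y$ are all nonempty intervals. Then $X\searrow X'$.*

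*Proof.* Triangulate $Y$ so that the endpoints of the fibres are affine over each open simplex. Take the simplices in order of decreasing dimension. Over each one, collapse the convex cell of $X$ above $X'$ from its top, and the cell below $X'$ from its bottom. ∎

For example, $(K_1\vee K_2)\times I$ collapses to $(K_1\times[0,\frac12])\vee(K_2\times[\frac12,1])$. Iterating and using (C2), we see that **a wedge of $r$-collapsible polyhedra is $r$-collapsible**.

**Lemma 4.** *Let $f\colon K\to K'$ be a surjection with connected fibres. Suppose some map $h\colon K\to\mathbb R$ is injective on each fibre. Then $K\succeq K'$.*

*Proof.* The pair $(f,h)$ embeds $K$ in some $K'\times[-N,N]$. This product collapses to $K'$, and by Lemma 3 to $K$, which gives the 3-deformation.

Now suppose $Y=K'\times I^r$ is collapsible, and consider $X=K\times I^r\subset Y\times\mathbb R$. By (C2), $Y$ has a collapsible triangulation in which the lower endpoint of the fibre is affine over each open simplex.

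Let $Y_i\searrow Y_{i+1}$ remove a simplex $\sigma$ and its free face. Let $\tilde\sigma\subset X$ be the closure of the graph of the lower endpoint over the interior of $\sigma$. Then
$$X|_{Y_i}\searrow X|_{Y_{i+1}}\cup\tilde\sigma\searrow X|_{Y_{i+1}},$$
where the first collapse is Lemma 3 and the second is elementary. In the end only an interval remains. ∎

We use two special cases repeatedly.

* **Squeezing a disc.** Take an embedded closed disc whose interior lies in a face, and shrink parallel chords. This identifies the two halves of its boundary.
* **Contracting a segment.** A *segment* $e$ is an embedded closed arc whose interior lies in one stratum. In each sheet along $e$, take a thin triangle with base $e$ and shrink its chords parallel to $e$. This gives $K\succeq K/e$.

In both cases $h$ is the coordinate along the chords, extended arbitrarily.

### The zigzag

Let $G_0,\dots,G_k$ be graphs sharing a finite set $J$ of marked points. Join the cylinders $G_i\times[i,i+1]$ along $J\times[0,k+1]$. For $1\le i\le k$, attach a cone on the graph $G_{i-1}\cup_JG_i$ at level $i$. Call the result $[G_0,\dots,G_k]$. Its *rim* is
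$$(G_0\times0)\cup(J\times[0,k+1])\cup(G_k\times\{k+1\})\cong G_0\cup_JG_k.$$
A relation $\succeq$ between such symbols refers to replacing one by the other inside a polyhedron, keeping the rim.

A *bond* of a graph $G$ is a decomposition $G=G_1\cup_JG_2$ into two connected graphs, where $J$ is nonempty and consists of leaves of both. If $G$ is the link of a point, that point has a neighbourhood $[G_1,G_2]$.

**Lemma 5 (zigzag).** *Given a bond of a link and trees $T_i$ with $J\subset T_i\subset G_i$, we have*
$$[G_1,G_2]\succeq[G_1,T_2,T_1,G_2].$$

*Proof.* Let $V=[G_1,G_2]\subset K$, and let $K'$ be the result of the replacement. We collapse $K\times I$ to a copy of $K'\times I$.

Divide the rectangle $R=[0,2]\times I$ into left and right squares $R_1,R_2$. Writing $C$ for the cone, we have
$$V\times I=(G_1\times R_1)\cup(CG\times I)\cup(G_2\times R_2),$$
where the middle term lies over the midline of $R$.

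Choose disjoint intervals $I_1<I_2<I_3$ in the midline, with $0\in I_1$ and $1\in I_3$. Form an embedded band $Z\subset R$ from four pieces:

* the trapezoid $Z_1\subset R_1$ from the whole left side to $I_1$;
* a U-turn $Z_2\subset R_2$ from $I_1$ to $I_2$;
* a U-turn $Z_3\subset R_1$ from $I_2$ to $I_3$;
* the trapezoid $Z_4\subset R_2$ from $I_3$ to the whole right side.

```
1 . . . . 3 3 | 4 4 4 4 4 4 4
1 1 . . . 3 . | . . . 4 4 4 4
1 1 1 . . 3 3 | 2 2 . . 4 4 4
1 1 1 1 . . . | . 2 . . . 4 4
1 1 1 1 1 1 1 | 2 2 . . . . 4
```

The pieces $G_1\times Z_1$, $T_2\times Z_2$, $T_1\times Z_3$ and $G_2\times Z_4$, joined by
$$C(G_1\cup T_2)\times I_1,\qquad C(T_2\cup T_1)\times I_2,\qquad C(T_1\cup G_2)\times I_3,$$
form a copy of $[G_1,T_2,T_1,G_2]\times I$. Let $X$ be its union with $\overline{K\setminus V}\times I$.

For $j\in J$, take a small half-disc $D_j$ outside $V$ along the arc $j\times[0,2]$. The ball $D_j\times I$ is attached to the rest of $X$ along an annulus, namely $\partial D_j\times I$ with $j\times R$ narrowed to $j\times Z$. A product structure on an annulus in the boundary of a 3-ball extends over the ball. Hence $X\cong K'\times I$.

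By Lemma 3, $K\times I\searrow X\cup([T_1,T_2]\times I)$. It remains to remove what lies over the two components of $R\setminus Z$, keeping $J\times R$. The closure of the upper component consists of discs $U_1\subset R_1$ and $U_2\subset R_2$, which meet in the gap $g$ between $I_1$ and $I_2$. Apply (C1) three times.

1. Collapse $U_1$ from its top side onto the rest of its boundary, and multiply by $(T_1,J)$. This frees $T_1\times g$.
2. Collapse $C(T_1\cup T_2)\searrow CT_2\searrow T_2$ by (C3), and multiply by $(g,\partial g)$. This frees $T_2\times g$.
3. Collapse $U_2$ from $g$ onto the rest of its boundary, and multiply by $(T_2,J)$.

The lower component is symmetric. ∎

From now on the trees $T_i$ are taken minimal.

**Corollary 6.**

*(a) If $T$ is a tree with leaf set $J$ and $|J|\ge2$, then $[G,T,G']\succeq[G,G']$.*

*(b) Let $e$ be a segment of degree at least 2 whose direction separates the link of neither endpoint. Then $K/e\succeq K$.*

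*Proof.* Let $S$ be the star with leaf set $J$. Each inner edge of $T$ sweeps out a bigon between the two cone points. Squeezing these bigons gives $[G,T,G']\succeq[G,S,G']$. Contracting the segment swept out by the centre of $S$ proves (a).

In (b), $e$ has a neighbourhood $[G_1,S,G_2]$ with $G_1,G_2$ connected. Then
$$[G_1,G_2]\succeq[G_1,T_2,T_1,G_2]\succeq[G_1,S,S,G_2]\cong[G_1,S,G_2].\qquad∎$$

## 3. The induction, and the simplification of links

The *complexity* of $K$ is the triple $(\mu_1,\mu_2,\mu_3)$, where:

* $\mu_1$ lists the degrees of the edges of degree at least 4 (circles are not counted);
* $\mu_2$ lists the first Betti numbers of the links of the vertices;
* $\mu_3$ is the number of strata.

Lists are written in non-increasing order. Lists and triples are compared lexicographically, which is a well-ordering.

**Proposition 7.** *Let $K$ be contractible, of dimension at most 2, and neither standard nor a point. Then $K\succeq K_1\vee\dots\vee K_m$, where $m\ge0$ and each $K_i$ has smaller complexity than $K$. If $K$ embeds in a 3-manifold, then so does each $K_i$.*

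Theorem 2 follows by induction, since the $K_i$ are contractible and all three conclusions pass to wedges. The rest of the paper proves Proposition 7. Its last sentence is checked in §6.

We begin with four reductions. Each is applied only when the earlier ones do not lower the complexity.

**Free edges and cut points.** Collapse a triangulation of $K$ as far as possible. Contract the 1-simplices lying in no triangle, and cut at all points with disconnected link. As $K$ is simply connected, we obtain a wedge of pieces.

Each piece is a union of triangles with no free side, hence a closed union of strata of $K$. Passing to such a subset creates no vertices and enlarges no links. So a piece has smaller complexity unless it is all of $K$. We may therefore assume that all links are connected graphs, not points, whose nodes have valence at least 3.

**Bonds with cycles on both sides.** Suppose the link of a vertex has a bond in which $G_1$ and $G_2$ both contain cycles, and $T_1,T_2$ have valences at most 3. The zigzag does not increase $\mu_1$. It lowers $\mu_2$, because each of the three new links is obtained from $G$ by destroying cycles. So assume there is no such bond.

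**Edges of high degree.** Let $e$ be an edge of maximal degree $d\ge4$. If its endpoints differ, contracting it lowers $\mu_1$.

Otherwise its ends are two nodes $u,u'$ of one link $G$. Remove a small open star of $u$, let $G_2$ be the component containing $u'$, and put $G_1=\overline{G\setminus G_2}$. This is a bond with $|J|\le d$.

We can choose $T_2$ with all valences less than $d$. Indeed, suppose $T_2$ has a node $w$ of valence $d$. Then $T_1\cup T_2\cong\Theta_d$ consists of $d$ paths from $u$ to $w$, and contains neighbourhoods of $u$ and $w$ in $G$. Since $G\not\cong\Theta_d$, some further arc of $G$ joins the interiors of two different paths. Otherwise two points on one path would give an excluded bond. Add this arc to $T_2$, and delete the path from one of its ends to $w$.

Now perform the zigzag. If $|J|=d$, also remove $T_1$ by Corollary 6(a). All new edges have degree less than $d$, and $e$ now has distinct endpoints. Contracting it lowers $\mu_1$.

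**Cubic links.** Now the link $G$ of each vertex is cubic. It has no two disjoint cycles, since these could be separated by a bond.

Deleting the edges of a shortest cycle, of length $n$, therefore leaves a forest with $n$ leaves and all other nodes trivalent. Two of its leaves are at distance at most 2, so $n\le n/2+2$ and $n\le4$. The forest has at least two leaves. For $n=2,3,4$ we get $G=\Theta_3,\mathcal K_4,\mathcal K_{3,3}$ respectively, and $\Theta_3$ is not the link of a vertex.

Here and below, denote the three H-shaped trees with leaves $1,2,3,4$ by
$$a=(13|24),\qquad b=(12|34),\qquad c=(14|23).$$
Each has four *legs* and a *crossbar*. Any two of them together form $\mathcal K_4$.

We have $\mathcal K_{3,3}=b\cup G_2$, where $G_2$ is a square with legs in the cyclic order $1,3,2,4$. As $G_2$ contains a copy of $a$,
$$[b,G_2]\succeq[b,a,b,G_2]\succeq[b,a,G_2].$$
The link $a\cup G_2$ is the triangular prism. A zigzag between its two triangles splits it into two copies of $\mathcal K_4$. Thus $\mathcal K_{3,3}$ is replaced by three copies of $\mathcal K_4$, which lowers $\mu_2$.

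We may now assume that $K$ is **generic**: every link is $\mathcal K_4$ or $\Theta_d$ with $d\ge2$.

## 4. Lunes

Let $K$ be generic, and let $\Gamma$ be a component of its singular set that contains a vertex. The faces run along $\Gamma$ in closed paths, called *boundary cycles*. These pass through vertices at *corners*, which are the edges of the links.

At a corner $xy$ of $\mathcal K_4$, *match* the two other sheets at $x$ with those at $y$ by the rule $xz\leftrightarrow yz$. Composition gives a matching along any path in a boundary cycle. A disc face is *twisted* if the matching around its boundary exchanges the two sheets.

Inside a 3-manifold, the two sheets lie on opposite sides of the face, and matchings preserve sides. So in that case no disc face is twisted.

Let $\delta$ be a simple arc across a face, with distinct endpoints on edges of $\Gamma$. It has a neighbourhood $[b]=b\times I$ in which it is a crossbar. A *lune* along $\delta$ replaces $[b]$ by $[b,a,b]$ or $[b,c,b]$. It pushes one triple line across the other, creating two vertices and a bigon. Its *type*, $a$ or $c$, is a matching between the sheets at the two ends of $\delta$.

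At a vertex $[a,b]$, the corner on the crossbar of $b$ has matching $a$. Along a leg, the two other sheets are the crossbar and the partner leg, and the corner on that leg interchanges these roles. This gives (L1) and (L2) below.

* **(L1)** In a lune, the two new corners of the face containing $\delta$ have matching equal to the type. Each leg gains two corners whose matchings cancel. In particular, a twisted disc face either stays twisted or splits into two discs, one of them twisted.
* **(L2)** The *U-move*, which replaces $[a,b]$ by $[a,c,b]$, reverses the matching along each of the six corners.
* **(L3)** A lune can be undone: $[b,a,b]\succeq[b,b]\succeq[b]$. The second step is the zigzag for the bond given by the midpoints of the two crossbars.

Suppose $\delta$ cuts a disc off its face. By (L1), exactly one type makes this disc an untwisted face, namely the matching along the path cut off. We call this lune *untwisted*.

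Inside a 3-manifold, $b$ lies in a cross-sectional disc, and one of $a,c$ lies in that disc with the same leaves. So the untwisted lune can be made inside the manifold, without changing the topology of the complementary regions.

Call a lune *allowed* if its result $K'$ satisfies $K\succeq K'$.

**Lemma 8.** *Suppose $\delta$ cuts a disc off its face.*

*(i) The untwisted lune along $\delta$ is allowed.*

*(ii) If some disc face adjacent to $\Gamma$ is twisted, both lunes along $\delta$ are allowed.*

*Proof.* **Short arcs.** Suppose the path cut off is embedded and has one or two corners. For one corner, the untwisted lune is the zigzag $[a,b]\succeq[a,b,a,b]$.

For two corners with composite matching $a$, contract the edge between them. The new link is a prism $G\cup b$, where $G$ is a square with legs in the cyclic order $1,3,4,2$. It contains $a$, so $[G,b]\succeq[G,b,a,b]$. Restore the edge by Corollary 6(b).

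**Sliding.** Let $\delta'$ be an arc parallel to $\delta$, obtained by moving one end just past a corner, in either direction, while the other end is away from that vertex. After a lune along $\delta$, the arc $\delta'$ is short, with two corners.

So if the lune along $\delta$ is allowed, we can make it, make the untwisted lune along this short arc, and undo the first lune by (L3). Hence the lune along $\delta'$ is allowed, with its type transported by the matching at the corner.

**Proof of (i).** Fix an oriented boundary cycle. Arcs cutting off discs along it are given by ordered pairs of distinct points of the cycle. These pairs form an open annulus.

We must exclude pairs that map to a single point of $\Gamma$. Two passages along one edge contribute a closed arc of such pairs, and the other excluded pairs are isolated. These arcs are disjoint, because two edges of $\mathcal K_4$ share at most one node.

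So the excluded set does not disconnect the annulus. Every arc can therefore be reached by sliding from a short one, and sliding carries untwisted lunes to untwisted lunes.

**Proof of (ii).** Call a boundary cycle *free* if both lunes are allowed for one arc along it. By sliding, both are then allowed for all such arcs. The boundary of a twisted disc face is free: an arc cuts the face into two discs, and (i) for these two discs gives different types.

Suppose a free cycle has a corner at a vertex $v$. Write $v$ as $[a,b]$, with this corner on the crossbar of $b$. Then
$$[a,b]\succeq[a,b,c,b]\succeq[a,c,b]\succeq[a,b],$$
by freeness and Corollary 6(a). So we can make and undo a U-move at $v$.

Take an arc cutting off any corner at $v$. Make the U-move closer to $v$ than the arc, make the untwisted lune along the arc by (i), and undo the U-move. By (L2), the net effect is the lune of the other type. Thus every boundary cycle through $v$ is free. Since $\Gamma$ is connected, all its boundary cycles are free. ∎

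## 5. Faces that are not discs

Let $K$ be generic and contractible. A *block* is a regular neighbourhood of a component $\Gamma$ of the singular set, together with all adjacent disc faces. The complement of $\Gamma$ in its block $Q$ consists of open discs and *collars* $S^1\times(0,1]$. The outer circles of the collars form $\partial Q$. A simple arc across one of these discs or collars, with both ends on $\Gamma$, cuts off a disc. A lune along it turns $Q$ into another block.

**Lemma 9.** *Some block of $K$ is contractible. If its singular set is a circle, then $K\succeq K_1\vee\dots\vee K_m$ with each $K_i$ of smaller complexity. In any case, $K$ has a vertex.*

*Proof.* The boundary circles of the blocks cut $K$ into blocks and compact surfaces other than discs. Since $K$ is simply connected, the dual graph is a tree.

Each cutting circle $\alpha$ has two sides $K',K''$, and Mayer–Vietoris gives
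$$H^1(K')\oplus H^1(K'')\cong H^1(\alpha)=\mathbb Z.$$
So the generator extends over one side, and that side retracts onto $\alpha$. Orient the dual edge away from that side. The tree has a sink. The corresponding piece is a retract of $K$, so it is contractible and must be a block.

If its singular set is a circle, contractibility forces it to have exactly one disc face, attached homeomorphically. Squeeze this disc and contract the resulting segment. We get a nonempty wedge of generic polyhedra, each with fewer strata and no new vertices. If $K$ had no vertex, this could be repeated forever. ∎

So let $Q$ be a contractible block with a vertex. If $Q=K$, then $K$ is standard. The next lemma treats the remaining case.

**Lemma 10.** *If $Q\ne K$, then $K\succeq B\vee\widehat E$, where $B$ and $\widehat E$ are generic and together have as many vertices as $K$.*

By Lemma 9 both summands have a vertex. Each therefore has fewer vertices than $K$, and so smaller complexity, as Proposition 7 requires.

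*Proof.* **Step 1: choose a collar.** If $Q$ has a twisted disc face, let $A$ be any collar and $\alpha$ its outer circle.

Otherwise, thicken the vertices of $Q$ to balls and its edges to 1-handles. These fit together because every permutation of three boundary points of a disc extends to a homeomorphism. Untwisted disc faces meet the boundary of this handlebody in two-sided curves, so they thicken to 2-handles.

We obtain a 3-manifold $M\searrow Q$ with $Q\cap\partial M=\partial Q$. Cutting $M$ along $Q$ gives the product of $I$ with the surface obtained by cutting $\partial M$ along $\partial Q$. As $M$ is contractible, duality shows that $\partial M$ is a sphere.

Let $\alpha$ be an innermost circle of $\partial Q$ on this sphere, and let $A$ be its collar. Then one side of $A$ faces a ball $W$ of the cut manifold, which meets $\partial M$ in a disc bounded by $\alpha$.

**Step 2: detach the collar.** Take an arc in $A$ that starts and ends beside one corner and cuts off all the rest of the boundary cycle. Make the untwisted lune along it, inside $M$ in the second case above. Keep the same notation.

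Now $A$ is attached along an embedded circle $\gamma$ with two corners. Let $B$ be the side of $\alpha$ containing $Q$, with $A$ deleted. Then $B$ is generic. The lune added two vertices and deleting $A$ removes two, so the number of vertices on this side is unchanged. The subpolyhedron $B_0=Q\setminus A$ is contractible and contains $\gamma$.

Let $E$ be the other side of $\alpha$ together with the closed collar. Our polyhedron is
$$K_\gamma=B\cup_\gamma E.$$
Let $\widehat E$ be $E$ with its boundary circle capped by a disc. We will change the attaching curve $\gamma$, keeping $B$ and $E$ fixed.

**Step 3: lengthen the curve.** Triangulate $B$. Choose a set $\Pi$ of punctures, one inside each triangle, missing $\gamma$ and $\partial Q$. We make $\gamma$ null-homotopic in $B\setminus\Pi$.

A *finger move* pushes a short arc of $\gamma$ along a path in general position in $B_0$. The polyhedron $K_\gamma$ changes only when the tip crosses a triple line, which is an edge of $B$ or a strand of $\gamma$. That change is a lune in the current block $B_0\cup_\gamma A$.

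*Suppose $Q$ has a twisted disc face.* By (L1) it keeps one, so all finger moves are allowed by Lemma 8(ii). Since $B_0$ is simply connected, $[\gamma]\in\pi_1(B_0\setminus\Pi)$ is a product of conjugates of small loops around punctures. Push a finger from near the base point along a conjugating path and over its puncture. This multiplies $[\gamma]$ by that conjugate or by its inverse, according to the side of $\gamma$ from which the finger starts. So we can cancel the factors one at a time.

*Suppose $Q$ has no twisted disc face.* Write $W=\Delta\times I$, where $\partial\Delta\times I$ is the closed collar and the disc $\Delta=\Delta\times0$ is immersed in $B_0$ with boundary $\gamma$. Push disjoint fingers from $\partial\Delta$ into $\Delta$, over all the preimages of punctures. The resulting curve bounds a disc that misses $\Pi$.

For each intermediate circle $\gamma'\subset\Delta$, the annulus $\gamma'\times I$ realizes the collar inside $W$. So every intermediate block embeds in $M$. All the lunes are therefore untwisted, and they are allowed by Lemma 8(i).

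**Step 4: cancel backtracks.** In each triangle, choose a small disc around the puncture that misses $\gamma$. Fibre the remaining annulus by arcs, none containing a subarc of $\gamma$. Shrink these arcs, one triangle at a time, using Lemma 4.

This leaves $B$ unchanged up to homeomorphism, and turns $\gamma$ into a loop in the 1-skeleton that is null-homotopic there. After subdividing, $\gamma$ is an edge path that reduces to a point by cancelling backtracks.

Suppose $\gamma$ uses more than one 1-simplex, and backtracks along the 1-simplex $e$. Let $\gamma'$ be the shorter path obtained by cancelling all backtracks along $e$. Then
$$K_\gamma\succeq K_\gamma/e\cong K_{\gamma'}/e\succeq K_{\gamma'}.$$
The last step is Corollary 6(b). It applies because the links of $B$ have no cut points, and each arc that $\gamma'$ adds to a link has an end other than the direction of $e$.

Eventually $\gamma$ runs along a single 1-simplex $e$. Then Corollary 6(b), applied to $B$, gives
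$$K_\gamma\succeq K_\gamma/e=(B/e)\vee\widehat E\succeq B\vee\widehat E.$$
For the last relation, note that $(B/e)\succeq B$ is a sequence of a zigzag and squeezes. Squeezes extend by the identity over $\widehat E$. Before the zigzag, use Lemma 3 to make the two products with $I$ meet in one point. If $B\vee\widehat E$ is $r$-collapsible by virtue of its summands, then so are $B/e$ and the wedge on the left. This summandwise form is the only one the induction uses, and it is the sense in which $\succeq$ is to be read when its right side is the wedge in Lemma 10 or Proposition 7: *$K$ 3-deforms to the wedge, and $K$ is $r$-collapsible whenever all the summands are.* ∎

## 6. Embeddings

It remains to prove the last sentence of Proposition 7, which is not needed for Theorem 1. Let $K$ lie in the interior of a 3-manifold. The reductions in §3 and Lemma 9 use only three operations, and each preserves embeddability.

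* **Passing to a subpolyhedron.** This is clear.
* **Contracting a collapsible subpolyhedron to a point.** This includes Corollary 6(a). A regular neighbourhood of the subpolyhedron is a ball, and we replace the part of $K$ in this ball by a cone.
* **A zigzag.** The link lies in a sphere. Since $G_1$ and $G_2$ are connected, they are separated by a circle meeting the link exactly in $J$. Thus $G_1,T_2,T_1,G_2$ all embed in a disc with the same positions of $J$ on its boundary. Stacking these discs embeds $[G_1,T_2,T_1,G_2]$ in a ball, with the given rim.

In Lemma 10, $B$ is a subpolyhedron of the result of an untwisted lune, so it embeds. The circle $\alpha$ is null-homotopic, so it has a solid torus neighbourhood meeting $K$ in an annulus. Remove this solid torus, and attach a 2-handle along the curve where $E$ leaves it. The new manifold contains $\widehat E$.

This proves Proposition 7, and hence Theorems 2 and 1. ∎

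## References

[A] G. Amendola, *A calculus for ideal triangulations of three-manifolds with embedded arcs*, arXiv:math/0301219.

[C] M. M. Cohen, *Dimension estimates in collapsing $X\times I^q$*, Topology 14 (1975), 253–256.

[DOR] N. M. Dunfield, M. Obeidin and C. G. Rudd, *Computing a link diagram from its exterior*, arXiv:2112.03251.

[D] I. Dynnikov, *On Zeeman's collapsibility conjecture for non-standard polyhedra*, arXiv:2608.23331.

[GR] D. Gillman and D. Rolfsen, *The Zeeman conjecture for standard spines is equivalent to the Poincaré conjecture*, Topology 22 (1983), 315–323.

[H] J. F. P. Hudson, *Piecewise Linear Topology*, Benjamin, 1969.

[M1] S. V. Matveev, *The Zeeman conjecture for nonthickenable special polyhedra is equivalent to the Andrews–Curtis conjecture*, Siberian Math. J. 28 (1987), 917–928.

[M2] S. V. Matveev, *Algorithmic Topology and Classification of 3-Manifolds*, 2nd ed., Springer, 2007.

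[Z] E. C. Zeeman, *On the dunce hat*, Topology 2 (1964), 341–358.
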